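# A short proof of the incompressible limit for ideal MHD inside a perfectly conducting wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved local well-posedness, estimates uniform in the Mach number, and the incompressible limit for non-isentropic ideal MHD with a perfectly conducting wall. We give a shorter proof based on one linear estimate. Derivatives with at most one unweighted normal factor produce no boundary term. All others are reduced to the Laplacian, which is scalar and so preserves the symmetry of the system. This replaces the vorticity analysis and its hierarchy of five energies. We also show that one pressure term in the displayed energy of Wang and Zhang cannot be bounded as printed and needs the weight used in their proof.

## 1. Introduction

### 1.1. The theorems

Let $\Omega=\mathbb T^2\times(-1,1)$, $\Sigma=\partial\Omega$, $0<\varepsilon<1$ and $D_t=\partial_t+u\cdot\nabla$. We consider

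$$
\begin{gathered}
\varepsilon^2aD_tp+\operatorname{div}u=0,\qquad
\rho D_tu-B\cdot\nabla B+\nabla\big(p+\tfrac12|B|^2\big)=0,\\
D_tB-B\cdot\nabla u+B\operatorname{div}u=0,\qquad D_tS=0,\qquad \operatorname{div}B=0,\\
u_3=B_3=0\quad\text{on }\Sigma .
\end{gathered}\tag{1.1}
$$

The functions $\rho(y,S)$ and $a=\partial_y\log\rho$ are evaluated at $y=\varepsilon^2p$. The model case is the polytropic law $\rho=((1+y)e^{-S/C_V})^{1/\gamma}$.

We assume that $(\varepsilon^2p_0,S_0)$ takes values in a fixed compact subset $\mathcal K$ of the open set where $\rho$ and $a$ are smooth and positive. This makes explicit the standing upper and lower bounds on these coefficients in [WZ]. Constants may depend on $\mathcal K$ and on the equation of state, but never on $\varepsilon$. The letter $\mathcal P$ denotes polynomials with such constants as coefficients.

Time derivatives at $t=0$ are computed from the equations. Data in $H^8$ are *compatible* if $\operatorname{div}B_0=0$ and, on $\Sigma$, we have $B_{0,3}=0$ and $\partial_t^ju_3|_{t=0}=0$ for $0\le j\le7$.

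Put $\omega=1-x_3^2$ and $Z=(Z_0,\dots,Z_3)=(\partial_t,\partial_1,\partial_2,\omega\partial_3)$. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. The energy is

$$
E=\sum_{l=0}^4\sum_{|\alpha|=2l}\sum_{k=0}^{4-l}
\big\|\varepsilon^{(k-1)_++2l}Z^\alpha\partial_t^k(u,B,S,\theta p)\big\|_{H^{4-k-l}}^2 .\tag{1.2}
$$

Here $\theta=\varepsilon$ if $Z^\alpha=\partial_t^{2l}$ and either $k\ge1$ or $l=4$. Otherwise $\theta=1$. As in [WZ], the term $\|p\|_{H^4}^2$ stands for $\|\varepsilon p\|^2+\|\nabla p\|_{H^3}^2$. We also set

$$
E'=\|\partial_tp\|_{H^3}^2+\|\varepsilon\partial_t^2p\|_{H^2}^2+\|\varepsilon^2\partial_t^3p\|_{H^2}^2+\|\varepsilon^3\partial_t^4p\|_{H^1}^2+\|\varepsilon^4\partial_t^5p\|^2 .
$$

**Theorem 1.** *Let $(p_0,u_0,B_0,S_0)\in H^8(\Omega)$ be compatible, with $E(0)\le M$. There is $T>0$, depending only on $M$, such that (1.1) has a solution on $[0,T]$, unique among Lipschitz solutions, and*

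$$
\text{(a)}\quad \sup_{[0,T]}E\le\mathcal P(E(0)),\qquad\qquad
\text{(b)}\quad \sup_{[0,T]}E'\le\mathcal P\big(E(0)+E'(0)\big).
$$

**Theorem 2.** *Suppose also that $(u_0,B_0,S_0)$ converges in $H^4$ as $\varepsilon\to0$. Then $(u,B,S)\to(u^0,B^0,S^0)$ weakly-$*$ in $L^\infty(0,T;H^4)$ and strongly in $C([0,T];H^{4-\delta})$ for every $\delta>0$. The limit takes the limiting data. With $\varrho=\rho(0,S^0)$ and $D_t^0=\partial_t+u^0\cdot\nabla$, it solves*

$$
\begin{gathered}
\varrho D_t^0u^0-B^0\cdot\nabla B^0+\nabla\big(\pi+\tfrac12|B^0|^2\big)=0,\qquad D_t^0B^0=B^0\cdot\nabla u^0,\\
D_t^0S^0=D_t^0\varrho=0,\qquad \operatorname{div}u^0=\operatorname{div}B^0=0,\qquad u_3^0=B_3^0=0\ \text{ on }\Sigma,
\end{gathered}\tag{1.3}
$$

*where $\nabla\pi\in C([0,T];H^3)$. Moreover $\rho^{-1}\nabla p\to\varrho^{-1}\nabla\pi$ weakly-$*$ in $L^\infty(0,T;H^3)$. If $E'(0)$ is bounded, this convergence is strong in $C([0,T];H^{3-\delta})$.*

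The two-dimensional case follows by taking data independent of $x_2$, with $u_2=B_2=0$.

These are Theorems 1.1 and 1.2 of [WZ], with one necessary correction. Replace their weight $\mathcal F_p^{1/2}=\varepsilon a^{1/2}$ by the comparable weight $\varepsilon$. Then (1.2) is the energy used in their proof [WZ, §3.2.3]. The formula displayed in their theorem has fewer powers of $\varepsilon$ on six pressure terms, and is equivalent to

$$
E_{\rm disp}=E+E'+\|\varepsilon^4\partial_t^5\nabla p\|^2 .
$$

Under the displayed hypothesis $E_{\rm disp}(0)\le M$, we therefore obtain all of their Theorem 1.2, and all of their Theorem 1.1 except the bound on this last term. That bound is false, already for sound waves with $B=0$ (Section 6).

### 1.2. Previous work and what is new

For fixed $\varepsilon$, well-posedness is due to Yanagisawa–Matsumura [YM] and Secchi [S1], in the anisotropic spaces of Chen [C]. The linearized problem is ill-posed in ordinary Sobolev spaces [OS]. The following uniform estimates are known.

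- Ju and Wang imposed additional parity conditions at the wall; see [WZ, §1.2].
- Wang and Zhang [WZ] treated the present setting. They use div–curl estimates, a cancellation involving the Lorentz force in the vorticity equations at four levels, and five families of tangential estimates. For existence they repeat the analysis for the linearized system and for differences of iterates.
- Secchi [S3] treated barotropic flows with data uniformly bounded in $H^m$, $m\ge6$. His proof uses that derivatives of the density are $O(\varepsilon)$, which fails for variable entropy.
- Ju, Wang and Zhang [JWZ] treated general data with additional regularity of the entropy. They use the vorticity method and modified Alinhac good unknowns.

To my knowledge, [WZ] is the only previous proof under the present hypotheses.

The main new step is the treatment of higher normal derivatives, in Step 2 of Section 3. We write $\partial_3^2=\Delta-\partial_1^2-\partial_2^2$. The Laplacian of $(u,B,S)$, corrected by $\nabla\operatorname{div}B$, solves a symmetric system with zero boundary matrix and no singular term. Its sources are bounded directly from the equations.

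We never take the curl of the induction equation, so no Lorentz-force cancellation is needed. All levels of $E$ are treated together in one norm. The estimate is proved once, for the linear system, and a time-delay scheme then gives existence without high-order estimates for differences.

Several ingredients are borrowed. The Mach number weights come from [WZ]. The symmetric form and the treatment of at most one normal derivative, in Step 1, follow [S3]. Treating the pressure as a source is modelled on the incompressible theory [T]. Recovering mixed derivatives from time derivatives is in the spirit of [Sch]. The smoothing of the data follows [RM], and the delay is Tonelli's classical device.

Apart from textbook analysis, we quote only the solvability of linear symmetric systems with $C^\infty$ coefficients (Theorem A below). We use no estimate from it.

## 2. Preliminaries

### 2.1. The symmetric form

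Modify $\rho$ and $a$ outside a compact neighbourhood $\mathcal K'$ of $\mathcal K$ so that they are smooth and positive on $\mathbb R^2$ and constant near infinity. The relation between them will not be used, and the solution will stay in $\mathcal K'$.

Set
$$P=p+\tfrac12|B|^2,\qquad q=\varepsilon P,\qquad U=(q,u,B,S).$$
Since $\varepsilon^2p=\varepsilon q-\frac12\varepsilon^2|B|^2$, both $\rho$ and $a$ are functions of $U$. Their derivatives have polynomial growth, uniformly in $\varepsilon$.

Let $V$ be a second state, with velocity $v$ and magnetic field $b$. Evaluate $\rho,a$ at $V$, let now $D_t=\partial_t+v\cdot\nabla$, and consider the linear system

$$
\begin{aligned}
a(D_tq-\varepsilon b\cdot D_tB)+\varepsilon^{-1}\operatorname{div}u&=0,\\
\rho D_tu-b\cdot\nabla B+\varepsilon^{-1}\nabla q&=0,\\
D_tB-\varepsilon ab\,(D_tq-\varepsilon b\cdot D_tB)-b\cdot\nabla u&=0,\\
D_tS&=0 .
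\end{aligned}\tag{2.1}
$$

The first and third equations give
$$D_tB=b\cdot\nabla u-b\operatorname{div}u.\tag{2.2}$$
Thus $V=U$ gives the evolution equations in (1.1). With $\partial_0=\partial_t$, we write (2.1) as

$$
\mathcal AU+\varepsilon^{-1}LU=0,\qquad \mathcal A=\sum_{i=0}^3A_i(V)\partial_i,\qquad LU=(\operatorname{div}u,\nabla q,0,0).
$$

The matrices $A_i$ are symmetric, and
$$W\cdot A_0W=a(W_q-\varepsilon b\cdot W_B)^2+\rho|W_u|^2+|W_B|^2+W_S^2 .$$
This is comparable to $|W|^2$ up to a factor $\mathcal P(|b|)$.

We assume $u_3=B_3=v_3=b_3=0$ on $\Sigma$. Then $D_t$ and $b\cdot\nabla$ are tangent to $\Sigma$. Together with the momentum equation, this gives
$$A_3=0,\qquad \partial_3q=0\qquad\text{on }\Sigma.\tag{2.3}$$
We do not assume that $B$ or $b$ is divergence free.

### 2.2. Norms

For space-time multi-indices $\alpha,\beta\in\mathbb N^4$ define
$$\Gamma^{\alpha,\beta}=w\,\partial^\gamma,\qquad w=\varepsilon^{|\alpha|}\omega^{\alpha_3},\qquad\gamma=\alpha+\beta .$$
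The *order* of this operator is $|\alpha|+2|\beta|$. For $s\in\{0,1\}$ set, at each fixed time,

$$\|f\|_{m,s}=\sum_{|\alpha|+2|\beta|\le m,\ \beta_0\le s}\|\Gamma^{\alpha,\beta}f\| .$$

Our main norm is $\|U\|_{8,1}=\|U\|_{8,0}+\|\partial_tU\|_{6,0}$.

Since the weights stand on the left, Leibniz's rule holds exactly. That is, $\Gamma^{\alpha,\beta}(fg)$ is a sum of terms $\Gamma^{\alpha',\beta'}f\,\Gamma^{\alpha'',\beta''}g$ with $\alpha'+\alpha''=\alpha$ and $\beta'+\beta''=\beta$. Also,

$$
\partial_3\Gamma^{\alpha,\beta}=\Gamma^{\alpha,\beta+e_3}+\varepsilon\alpha_3\omega'\Gamma^{\alpha-e_3,\beta+e_3},\qquad
\varepsilon Z_3\Gamma^{\alpha,\beta}=\Gamma^{\alpha+e_3,\beta}+\varepsilon\alpha_3\omega'\Gamma^{\alpha,\beta}.
$$

In both identities the last term has lower order. Hence replacing $\Gamma^{\alpha,\beta}$ by $\partial^\beta(\varepsilon Z)^\alpha$ gives uniformly equivalent norms. Moreover, if $\Gamma$ has order $r$ and $\beta_0\le s$, then
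$$\|\Gamma f\|_{H^k}\lesssim\|f\|_{r+2k,s}.\tag{2.4}$$

The fixed-time estimates below hold whenever the norms involved are finite.

**Lemma 3 (products).** *Suppose $\Gamma$ occurs in $\|\cdot\|_{m,s}$, $\Gamma'$ occurs in $\|\cdot\|_{n,s}$, and their orders add up to at most $m+n-5$. Then $\|\Gamma f\,\Gamma'g\|\lesssim\|f\|_{m,s}\|g\|_{n,s}$. In particular,*
$$\|fg\|_{j,s}\lesssim\|f\|_{m,s}\|g\|_{n,s}\qquad\text{for }j\le\min(m,n,m+n-5).$$
*If $F$ and its derivatives have polynomial growth, then $\|F(V)\|_{m,s}\le\mathcal P(\|V\|_{m,s})$ for $m\ge6$.*

*Proof.* By (2.4), the two factors lie in $H^k$ and $H^{k'}$ with $k+k'\ge2$. Use $H^2\subset L^\infty$ and $H^1\subset L^4$.

In a term of the chain rule for $F(V)$, all factors but the two of highest order have order at most $m/3\le m-4$, so they are bounded. The first assertion applies to the remaining two. ∎

**Lemma 4 (tangential fields).** *Let $X=\sum_{i=0}^3X_i\partial_i$ with $X_3=0$ on $\Sigma$, and put $[X]=\sum_i\|X_i\|_{8,1}$. Let $\Gamma^{\alpha,\beta}=w\partial^\gamma$ have order $r\le8$.*

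1. *If $\beta_0\le s$, then $\varepsilon\|wX\partial^\gamma f\|\lesssim[X]\|f\|_{r+1,s}$.*
2. *If $m\le7$, then $\varepsilon\|Xf\|_{m,s}\lesssim[X]\|f\|_{m+1,s}$.*
3. *If $\beta_0=0$ or $\beta=e_0$, then $\|w[\partial^\gamma,X]f\|\lesssim[X]\|f\|_{8,1}$.*

*Proof.* (1) Since $|X_3|\lesssim[X]\omega$, we have $\varepsilon|wX\partial^\gamma f|\lesssim[X]\sum_i|\Gamma^{\alpha+e_i,\beta}f|$.

The other terms in the Leibniz expansion of $\Gamma^{\alpha,\beta}Xf$ are
$$\Gamma'X_i\cdot\Gamma''\partial_if,\qquad \Gamma'=\Gamma^{\alpha',\beta'}\text{ of order }r'\ge1,\quad \Gamma''=\Gamma^{\alpha'',\beta''}.\tag{2.5}$$

(2) Here $r\le m$. The operators $\varepsilon\Gamma''\partial_i$ for $i\ne3$, and $\Gamma''\partial_3$, occur in $\|\cdot\|_{m+1,s}$. The total order in (2.5) is at most $m+2$, so Lemma 3 applies.

(3) The total order in (2.5) is at most $10$. Thus Lemma 3 applies whenever $\Gamma''\partial_i$ occurs in $\|\cdot\|_{8,1}$. This can fail only if $r'=1$, or if $i=0$ and $\beta''=\beta=e_0$. In both cases $\beta'=0$ and $1\le|\alpha'|\le6$. Choose $k$ with $\alpha'_k\ge1$.

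If $i\ne3$, move one factor $\varepsilon$ from the first factor to the second:
$$|\Gamma'X_i\cdot\Gamma''\partial_if|\le|\Gamma^{\alpha'-e_k,e_k}X_i|\,|\Gamma^{\alpha''+e_i,\beta}f| .$$
Lemma 3 now applies.

If $i=3$, then $\Gamma'=\varepsilon Z_k$. The function $Z_kX_3$ vanishes on $\Sigma$ and has $H^3$ norm $\lesssim[X]$. Hence $|Z_kX_3|\lesssim[X]\omega$, and (2.5) is bounded by a constant times $[X]\,|\Gamma^{\alpha''+e_3,\beta}f|$. ∎

By (2.3), Lemma 4 applies to every entry of $\mathcal A$.

## 3. The linear estimate

Throughout this section $U$ solves (2.1), and $u_3=B_3=v_3=b_3=0$ on $\Sigma$.

**Proposition 5.** *Let $U,V$ be smooth on $[0,T]\times\overline\Omega$. Suppose that $\|V\|_{6,0}\le\lambda$ and $\|V\|_{8,1}\le\Lambda$ on $[0,T]$, with $\lambda\le\Lambda$. Then*
$$\|U(t)\|_{8,1}\le\mathcal P(\lambda)\,e^{\mathcal P(\Lambda)t}\,\|U(0)\|_{8,1}.$$

We first draw two consequences of the equations at a fixed time. The first is that $\nabla q$ and $\nabla\operatorname{div}u$ are better than general derivatives of $U$.

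**Lemma 6.** *We have*
$$\|\nabla P\|_{6,0}+\|\nabla q\|_{7,1}+\varepsilon^{-1}\|\nabla\operatorname{div}u\|_{5,0}\le\mathcal P(\|V\|_{8,1})\,\|U\|_{8,1}.$$

*Proof.* The momentum equation reads $\nabla P=\varepsilon^{-1}\nabla q=-(\mathcal AU)_u$. Lemma 3 bounds the first term, and Lemma 4(2) bounds the second.

Differentiating the first equation of (2.1) in $x_k$ gives
$$-\varepsilon^{-1}\partial_k\operatorname{div}u=\varepsilon aD_t\partial_kP-\varepsilon ab\cdot D_t\partial_kB+\sum_i\big((\partial_kA_i)\partial_iU\big)_q .$$
Estimate the first two terms in $\|\cdot\|_{5,0}$ by Lemma 4(2) and the bound on $\nabla P$. Estimate the last by Lemma 3. ∎

The second consequence recovers mixed derivatives from pure time derivatives. The case $s=1$ is needed only for Theorem 1(b).

**Lemma 7.** *For $s\in\{0,1\}$ and $m\in\{5,6\}$,*
$$\|\partial_tU\|_{m,s}+\|\nabla\partial_tU\|_{4,s}\le\mathcal P(\|V\|_{6,s})\Big(\|U\|_{8,s}+\sum_{n\le m-2s}\|(\varepsilon\partial_t)^n\partial_t^{s+1}U\|\Big).$$

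*Proof.* Write $C=\mathcal P(\|V\|_{6,s})$. If $\alpha_i\ge1$ for a spatial index $i$, then
$$|\Gamma^{\alpha,\beta}\partial_tU|\le|\Gamma^{\alpha-e_i+e_0,\beta+e_i}U|.\tag{3.1}$$
Distinguish whether $\alpha$, $\beta$, or neither has a spatial entry. This gives, for $k\le6$,
$$\|\partial_tU\|_{k,s}\lesssim\|U\|_{8,s}+\|\nabla\partial_tU\|_{k-2,s}+\sum_{n\le k-2s}\|(\varepsilon\partial_t)^n\partial_t^{s+1}U\|,$$
where the middle term is absent if $k<2$. By induction on $k$, it suffices to prove
$$\|\nabla\partial_tU\|_{j,s}\le C\kappa,\qquad \kappa=\|U\|_{8,s}+\|\partial_tU\|_{j+1,s},\qquad 0\le j\le4 .$$

For $B$ and $S$ this follows from (2.2), $D_tS=0$ and Lemma 3. Next, $L\partial_tU=-\varepsilon\partial_t(\mathcal AU)$ gives
$$\|\nabla\partial_tq\|_{j,s}+\|\operatorname{div}\partial_tu\|_{j,s}\lesssim\|\mathcal AU\|_{j+1,s}\le C\kappa.\tag{3.2}$$

It remains to bound $\nabla\partial_tu$. Let $\Gamma$ occur in $\|\cdot\|_{j,s}$, and let $i$ be a spatial index. Apply $\Gamma\partial_i$ to $\rho\partial_tu+\nabla P=b\cdot\nabla B-\rho v\cdot\nabla u$. When a derivative falls on $\rho$, the operator left on $\partial_tu$ has order at most $j+1$. Lemma 3 therefore yields
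$$\|\rho\,\Gamma\partial_i\partial_tu+\Gamma\partial_i\nabla P\|\le C\kappa.\tag{3.3}$$
Taking the trace and using (3.2), we get $\|\Delta P\|_{j,s}\le C\kappa$.

By (3.1), we need only consider those $\Gamma$ for which $\alpha$ has no spatial entry. These are constant multiples of $\partial_t^n\partial_x^\mu$. The Neumann estimate $\|\nabla^2g\|_{H^k}\lesssim\|\Delta g\|_{H^k}$ applies to $g=\partial_t^nP$, by (2.3). It gives $\|\Gamma\nabla^2P\|\le C\kappa$. Now (3.3) bounds $\Gamma\nabla\partial_tu$. ∎

*Proof of Proposition 5.* Write $N=\|U\|_{8,1}$ and $C=\mathcal P(\Lambda)$. Call a quantity $y(t)$ *controlled* if
$$y(t)^2\le\mathcal P(\lambda)N(0)^2+C\int_0^tN^2 .$$
By Grönwall's inequality, it suffices to show that $N$ is controlled.

Let $w=\varepsilon^{|\alpha|}\omega^{\alpha_3}$. Since $|A_3|\le C\omega$, we have $|\partial_i(w^2A_i)|\le Cw^2$, and integration by parts gives no boundary term. For any smooth $W$, therefore,
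$$\frac d{dt}\int_\Omega w^2\,W\cdot A_0W\le2\int_\Omega w^2\,W\cdot\mathcal AW+C\|wW\|^2.\tag{3.4}$$
So $\|wW\|$ is controlled provided that $\|wW\|\lesssim N$ and $\int w^2W\cdot\mathcal AW\le CN^2$.

Write $f\approx g$ if $\|w(f-g)\|\le CN$.

**Step 1: at most one unweighted normal derivative.** Let $\Gamma^{\alpha,\beta}=w\partial^\gamma$ have order at most $8$. Assume either that $\beta_0=0$ and $\beta_3\le1$, or that $\beta=e_0$. Put $W=\partial^\gamma U$. By Lemma 4(3), $\mathcal AW\approx-\varepsilon^{-1}LW$.

We have $W\cdot LW=\operatorname{div}(\partial^\gamma q\,\partial^\gamma u)$. The flux $w^2\,\partial^\gamma q\,\partial^\gamma u_3$ vanishes on $\Sigma$. Indeed, if $\alpha_3\ge1$, then $w=0$ there. Otherwise $\gamma_3\le1$, and we use $u_3=0$ or $\partial_3q=0$. Hence

$$
-\frac1\varepsilon\int w^2\,W\cdot LW=\frac1\varepsilon\int\partial_3(w^2)\,\partial^\gamma q\,\partial^\gamma u_3
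=2\alpha_3\int\omega'\,\big(\Gamma^{\alpha-e_3,\beta}\partial_3q\big)\big(\Gamma^{\alpha,\beta}u_3\big).
$$

By Lemma 6 this is at most $CN^2$. Thus $\|\Gamma^{\alpha,\beta}U\|$ is controlled.

**Step 2: the Laplacian.** Let $\Gamma^{\alpha,\beta}=w\partial^\gamma$ have order at most $4$, with $\beta_0=0$. By Lemma 4(3), the operators $\partial^\gamma\partial_j\partial_k$ with $j,k$ spatial commute with the entries of $\mathcal A$ up to $\approx$, when acting on $U$. We claim that

$$D_t\partial^\gamma\nabla\operatorname{div}u\approx0,\qquad \varepsilon D_t\partial^\gamma\Delta q\approx0,\qquad D_t\partial^\gamma\nabla\operatorname{div}B\approx0.\tag{3.5}$$

Lemma 4(1) gives $\|wD_t\partial^\gamma f\|\le C\varepsilon^{-1}\|f\|_{5,0}$, so the first two relations follow from Lemma 6. For the third, (2.2) gives
$$\operatorname{div}(D_tB)=\sum_{i,j}\partial_ib_j\,\partial_ju_i-\operatorname{div}b\,\operatorname{div}u .$$
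The right side is bounded by $CN$ in $\|\cdot\|_{6,0}$. Apply $\partial^\gamma\nabla$ and commute.

Now set
$$W=\partial^\gamma\big(0,\ \Delta u,\ \Delta B-\nabla\operatorname{div}B,\ \Delta S\big).$$
Apply $\partial^\gamma(\Delta-\nabla\operatorname{div})$ to the momentum equation, which removes $\nabla q$. Apply $\partial^\gamma\Delta$ to the last two equations of (2.1). By (3.5), the results are

$$
\begin{aligned}
\rho D_tW_u-b\cdot\nabla W_B&\approx0,\\
D_tW_B+\varepsilon^2ab\,(b\cdot D_tW_B)-b\cdot\nabla W_u&\approx0,\\
D_tW_S&\approx0 .
\end{aligned}
$$

The left sides are the $u$, $B$ and $S$ components of $\mathcal AW$. Since $W_q=0$, we get $\int w^2W\cdot\mathcal AW\le CN^2$. So $\|wW\|$ is controlled.

Next apply (3.4) to $(0,0,0,\partial^\gamma\partial_k\operatorname{div}B)$. By the last relation in (3.5), $\|w\partial^\gamma\nabla\operatorname{div}B\|$ is controlled too. Therefore $\|\Delta(u,B,S)\|_{4,0}$ is controlled.

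**Step 3: conclusion.** If $\beta_3\ge2$, then
$$\Gamma^{\alpha,\beta}=\Gamma^{\alpha,\beta-2e_3}(\Delta-\partial_1^2-\partial_2^2).$$
By induction on $\beta_3$, Steps 1 and 2 control $\|(u,B,S)\|_{8,0}$. The momentum equation and Lemma 3 give
$$\|\nabla q\|_{6,0}=\varepsilon\|\rho D_tu-b\cdot\nabla B\|_{6,0}\le\mathcal P(\lambda)\|(u,B)\|_{8,0}.$$
Together with Step 1 for $\beta=0$, this controls $\|U\|_{8,0}$. Finally, Step 1 for $\beta=e_0$ and Lemma 7 with $(m,s)=(6,0)$ control $\|\partial_tU\|_{6,0}$. ∎

## 4. Proof of Theorem 1(a)

### 4.1. Comparison with $E$

For solutions of (1.1), and for their initial data, we claim that
$$\|U\|_{8,1}\le\mathcal P(E),\qquad E\le\mathcal P(\|U\|_{8,1}).\tag{4.1}$$

Let $e(f)$ be the sum (1.2) with $f$ in place of $(u,B,S,\theta p)$. It involves only operators $\partial^\beta(\varepsilon Z)^\alpha$ with $|\alpha|+2|\beta|\le8$ and $\beta_0\le1$. Conversely, consider such an operator.

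- If $|\alpha|=2l$, it occurs in a term of $e$ with indices $(l,k)=(l,\beta_0)$.
- If $|\alpha|=2l+1$, then $|\beta|\le3-l$. Single out one factor $\varepsilon Z_i$. If $i\ne0$, it is absorbed by the Sobolev norm in a term $(l,\beta_0)$. If $i=0$, use a term $(l,\beta_0+1)$.

Thus $e(f)\simeq\|f\|_{8,1}^2$. Since $\theta\ge\varepsilon$ and $q=\varepsilon p+\frac\varepsilon2|B|^2$, the first inequality in (4.1) follows.

For the second, only the pressure terms with $\theta=1$ remain. If $Z^\alpha$ contains a spatial factor $Z_i$, the corresponding norm is at most a constant times
$$\|\varepsilon Z_ip\|_{7,1}\lesssim\|\nabla q\|_{7,1}+\||B|^2\|_{8,1}.$$
Otherwise $Z^\alpha=\partial_t^{2l}$, $k=0$ and $l\le3$, and the norm is $\lesssim\|\nabla p\|_{6,0}+\|\varepsilon p\|_{8,1}$. Lemmas 3 and 6 bound both expressions.

### 4.2. Smoothing the data

In this subsection $\varepsilon$ is fixed. Write (2.1), with $V=U$, as $\partial_tU=\sum_{i=1}^3Q_i(U)\partial_iU$. The formal time derivative $U_j=\partial_t^jU|_{t=0}$ depends continuously on $U_0$, as a map from $H^8$ to $H^{8-j}$, for $j\le8$. In particular, $\|U(0)\|_{8,1}$ depends continuously on $U_0\in H^8$.

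**Lemma 8.** *Let $U_0\in H^8$ be compatible. There are $\tilde U^n\in C^\infty(\mathbb R\times\overline\Omega)$ that solve this system to infinite order at $t=0$, satisfy $\tilde u_3^n=\tilde B_3^n=0$ on $\Sigma$, and have $\tilde U^n(0)\to U_0$ in $H^8$.*

*Proof.* By induction, $U_j=Q_3(U_0)^j\partial_3^jU_0$ plus terms in which each factor has fewer than $j$ normal derivatives. On $\Sigma$ we have $Q_3=-\varepsilon^{-1}A_0^{-1}L_3$, where $L_3$ exchanges $q$ and $u_3$ and annihilates the other components.

Since $A_0^{-1}$ is positive definite, the $(q,u_3)$ components of $Q_3^jW$ are an invertible linear function of those of $W$. For $j\ge1$, we can therefore prescribe the $u_3$ component of $U_j|_\Sigma$ by changing $\partial_3^j(q_0,u_{0,3})|_\Sigma$ while keeping the lower traces. This leaves $U_0,\dots,U_{j-1}$ unchanged on $\Sigma$.

Take smooth data converging to $U_0$ in $H^8$. First remove the traces of $u_3$ and $B_3$. Then correct the conditions $j=1,\dots,7$ in turn. Since $U_0$ is compatible, the $j$-th defect tends to zero in $H^{15/2-j}(\Sigma)$. The standard trace liftings thus give smooth corrections tending to zero in $H^8$.

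For each $j\ge8$ in turn, use corrections $g(x_1,x_2)\,y^j\chi(y/\eta)$, where $y=x_3\mp1$ and $\chi$ is a cutoff equal to $1$ near $0$. Their $H^j$ norms are $O(\eta^{1/2})$, so we can make them smaller than $2^{-j}/n$. The sum converges in $C^\infty$, and the resulting data satisfy $\partial_t^ju_3|_{t=0}=0$ on $\Sigma$ for all $j$.

Borel's lemma gives a smooth function of $(t,x)$ with these formal time derivatives. On $\Sigma$, its component $u_3$ vanishes to infinite order at $t=0$. By (2.2), so does $\partial_tB_3+\partial_1(u_1B_3)+\partial_2(u_2B_3)$, and hence so does $B_3$. Subtract from $u_3$ and $B_3$ the affine interpolants in $x_3$ of their boundary values. ∎

### 4.3. Existence and uniqueness

We use the following classical result [R, S2, MST].

**Theorem A.** *Let $\sum_{i=0}^3C_i\partial_i$ have symmetric coefficients in $C^\infty([0,T]\times\overline\Omega)$, with $C_0>0$. Suppose that the boundary matrix, $\pm C_3$ on $\{x_3=\pm1\}$, has constant rank, and that a fixed subspace $\mathcal N$ is maximal nonnegative for it. Let $U_0\in C^\infty(\overline\Omega)$, and suppose that all formal derivatives $\partial_t^jU|_{t=0}$, $j\ge0$, lie in $\mathcal N$ on $\Sigma$. Then the problem $\sum C_i\partial_iU=0$, $U|_\Sigma\in\mathcal N$, $U(0)=U_0$ has a unique solution in $C^\infty([0,T]\times\overline\Omega)$.*

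The references give anisotropic regularity of every order $m$, hence $H^{\lfloor m/2\rfloor}$ regularity for every $m$. They treat smooth bounded domains, and $\Omega$ is diffeomorphic to a toroidal shell in $\mathbb R^3$.

Theorem A applies to (2.1), with $\mathcal N=\{u_3=0\}$, whenever $v_3=b_3=0$ on $\Sigma$. Indeed, the boundary matrix then has rank two and quadratic form $\pm2\varepsilon^{-1}qu_3$. By (2.2), $D_tB_3=0$ on $\Sigma$, so the condition $B_3|_\Sigma=0$ propagates.

*The scheme.* Let $R_0=\|U(0)\|_{8,1}+1$, and let $\tilde U=\tilde U^n$ with $n$ large. Choose $0<\delta\le1/n$ so that
$$\|\tilde U(t)\|_{8,1}\le R_0\quad(|t|\le\delta),\qquad \|\tilde U(t)-\tilde U(t-\delta)\|_{8,1}\le1/n\quad(0\le t\le1).$$
Set $U^n=\tilde U$ for $t\le0$. For $t\ge0$, let $U^n$ solve (2.1) with
$$V(t)=U^n(t-\delta)+\tilde U(t)-\tilde U(t-\delta).$$

On $[0,\delta]$ we have $V=\tilde U$. So the compatibility conditions of Theorem A hold, and $U^n$ is smooth across $t=0$. If $U^n$ is known up to time $k\delta$, then $V$ is known and smooth up to time $(k+1)\delta$, with $v_3=b_3=0$ on $\Sigma$. Theorem A on $[0,(k+1)\delta]$ then extends $U^n$.

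*The bound.* With $\mathcal P\ge1$ as in Proposition 5, put
$$\lambda=R_0+1,\qquad R=2\mathcal P(\lambda)R_0,\qquad\Lambda=R+1,\qquad T=\frac1{\Lambda+2\mathcal P(\Lambda)} .$$
Suppose that $\|U^n\|_{8,1}\le R$ on $[-\delta,k\delta]$. For $0\le t\le\min((k+1)\delta,T)$ we then have $\|V\|_{8,1}\le\Lambda$. Integrating in time gives $\|V\|_{6,0}\le R_0+T\Lambda\le\lambda$. Proposition 5 now gives $\|U^n\|_{8,1}\le R$ on this longer interval. By induction, the bound holds on $[0,T]$.

*The limit.* The sequence $U^n$ is bounded in $L^\infty H^4$, and $\partial_tU^n$ is bounded in $L^\infty H^3$. A subsequence converges in $C([0,T];H^3)$ to some $U$. Since $\|V-U^n\|_{H^3}\lesssim(R+1)/n$, the limit solves (2.1) with $V=U$, together with the initial and boundary conditions.

By weak lower semicontinuity, $\|U\|_{8,1}\le R$. This holds at every time, because the equation makes each derivative involved continuous in $t$ as a distribution on $\Omega$.

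Since $\partial_tU$ is bounded, $(\varepsilon^2p,S)$ stays in $\mathcal K'$ after we decrease $T$ to some $1/\mathcal P(R)$. The divergence of (2.2) gives $D_t\operatorname{div}B=-\operatorname{div}u\,\operatorname{div}B$, so $\operatorname{div}B=0$. Thus $U$ solves (1.1). By (4.1), we may take $T=1/\mathcal P(M)$, and $E(t)\le\mathcal P(E(0))$.

*Uniqueness.* The difference $W$ of two Lipschitz solutions satisfies $\mathcal AW+\varepsilon^{-1}LW=O(|W|)$, and its $u_3$ component vanishes on $\Sigma$. So $\int W\cdot LW=0$, and (3.4) with $w=1$ gives $W=0$. ∎

## 5. Proofs of Theorems 1(b) and 2

### 5.1. Theorem 1(b)

Let $C=\mathcal P(E(0))$ and
$$G=\sum_{n=2}^5\|\varepsilon^{n-2}\partial_t^nU\| .$$
For $2\le n\le5$, the function $W=\varepsilon^{n-2}\partial_t^nU$ lies in $H^1((0,T)\times\Omega)$, and its $u_3$ component vanishes on $\Sigma$.

By the chain rule, $\mathcal AW+\varepsilon^{-1}LW$ is a sum of terms of the following form: $\varepsilon^{n-2}$, times a bounded coefficient, times a product of $r\ge2$ derivatives of $U$. The product contains $n+1\le6$ differentiations in all, and at most one is spatial.

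If every factor is a first derivative, the term is bounded by $C$. Otherwise, choose a factor with the largest number $k$ of differentiations, so that $2\le k\le n$. Its $L^2$ norm is at most $\varepsilon^{2-k}(C+G)$. Every other factor has $k'\le3$ differentiations, and by (2.4) it is bounded by $C\varepsilon^{1-k'}$. The total power of $\varepsilon$ is $r-2\ge0$.

Thus $\|\mathcal AW+\varepsilon^{-1}LW\|\le C(1+G)$. Apply (3.4) with $w=1$, and decrease $T=1/\mathcal P(M)$ if necessary. We obtain
$$G(t)\le C(1+G(0)).\tag{5.1}$$

Next, solve the equations for $u,B,S$ in (1.1) for their time derivatives, and differentiate once in $t$. Lemmas 3 and 6 give
$$\big\|\partial_t^2U-(\varepsilon\partial_t^2p,\,-\rho^{-1}\nabla\partial_tp,\,0,\,0)\big\|_{4,0}\le C.\tag{5.2}$$
Since $(\varepsilon\partial_t)^j\rho^{-1}$ is bounded for $j\le3$, this implies $G(0)\le C(1+E'(0)^{1/2})$.

Conversely, (5.2) and Lemma 7 with $(m,s)=(5,1)$ give
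$$\|\varepsilon\partial_t^2p\|_{3,0}+\|\nabla\partial_tp\|_{3,0}+\|\nabla^2\partial_tp\|_{2,0}\le C(1+G).$$
This bounds everything in $E'$ except $\|\partial_tp\|$. Integrating the first equation of (1.1) gives $\int a\,\partial_tp=-\int a\,u\cdot\nabla p$, so Poincaré's inequality bounds that term too. Now (5.1) proves (b). ∎

### 5.2. Theorem 2

By Theorem 1(a), $(\varepsilon p,u,B,S)$ is bounded in $L^\infty H^4$. Its time derivative and $\nabla p$ are bounded in $L^\infty H^3$. By the Arzelà–Ascoli theorem, $(u,B,S)$ converges along a subsequence in the stated senses. We may also assume that $\nabla p$ converges weakly-$*$ to a gradient $\nabla\pi$.

We have $\varepsilon^2p=O(\varepsilon)$ in $H^4$, and $\operatorname{div}u=-\varepsilon aD_t(\varepsilon p)=O(\varepsilon)$ in $H^3$. Hence $\rho\to\varrho$ in $C([0,T];H^3)$, and we may pass to the limit in (1.1) to get (1.3).

Lipschitz solutions of (1.3) are unique, by the $L^2$ estimate for the difference of two solutions. The pressure drops out of this estimate because the difference of the velocities is divergence free and tangent to $\Sigma$. So the whole family converges.

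If $E'(0)$ is bounded, Theorem 1(b) bounds $\partial_t\nabla p$ in $L^\infty H^2$. Then $\nabla p$, and with it $\rho^{-1}\nabla p$, converges in $C([0,T];H^{3-\delta})$.

It remains to prove continuity in time. Drop the superscripts and put $\Pi=\pi+\frac12|B|^2$. Then $\partial_3\Pi=0$ on $\Sigma$, and
$$\Delta\Pi=\sum_{i,j}(\partial_iB_j\,\partial_jB_i-\varrho\,\partial_iu_j\,\partial_ju_i)-\nabla\varrho\cdot D_tu\in L^\infty H^3 .$$
Thus $\nabla\Pi\in L^\infty H^4$.

Consequently each $W=\partial_x^\mu(u,B,S)$ with $|\mu|\le4$ is an $L^\infty L^2$ solution of a symmetric hyperbolic system with Lipschitz coefficients and an $L^\infty L^2$ source. The coefficient of $\partial_3$ is $O(\omega)$. Cut off at distance $\eta$ from $\Sigma$ and let $\eta\to0$. This shows that the extension of $W$ by zero solves such a system on $\mathbb T^2\times\mathbb R$. By Friedrichs' mollifier lemma, $W\in C([0,T];L^2)$. So $(u,B,S)\in C([0,T];H^4)$.

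Finally, $\Pi$ solves the Neumann problem
$$\operatorname{div}(\varrho^{-1}\nabla\Pi)=\operatorname{div}(\varrho^{-1}B\cdot\nabla B-u\cdot\nabla u).$$
Hence $\nabla\Pi$ is continuous in $L^2$, and by interpolation in $H^3$. Therefore $\nabla\pi=\nabla\Pi-\frac12\nabla|B|^2$ belongs to $C([0,T];H^3)$. ∎

## 6. The remaining term of the displayed energy is unbounded

This section is not used in the proofs above. Take the polytropic law and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $(\hat p,\hat u)(\tau,y)$ solve the one-dimensional version of (1.1) with $\varepsilon=1$, $B=0$, $S=0$ and data $(\eta\cos y,0)$.

Let $c$ be the sound speed at rest. As $\eta\to0$,
$$\hat p=\eta\cos(c\tau)\cos y+O(\eta^2),\qquad \hat u=O(\eta),$$
in every $C^k$ norm on bounded time intervals. By time reversal, $\hat p$ is even in $\tau$. For an integer $n\ge1$, the functions
$$p=\varepsilon^{-2}\hat p(nt/\varepsilon,nx_1),\qquad u=\varepsilon^{-1}\big(\hat u(nt/\varepsilon,nx_1),0,0\big),\qquad B=0,\qquad S=0$$
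solve (1.1) and satisfy all compatibility conditions.

Choose $\varepsilon=n^{-2}$ and $\eta=n^{-11}$. Then $U$ has amplitude $O(n^{-9})$. Each $\partial_1$ or $\varepsilon\partial_t$ costs a factor $n$, and $\partial_t$ costs $n^3$. Hence $\|U(0)\|_{8,1}=O(1)$, and $E(0)=O(1)$ by (4.1).

At $t=0$ all odd time derivatives of $p$ vanish, while
$$\|\varepsilon\partial_t^2p\|_{H^2}=O(n^{-1}),\qquad\|\varepsilon^3\partial_t^4p\|_{H^1}=O(1).$$
Thus $E_{\rm disp}(0)=O(1)$. But at the times $t_n\to0$ corresponding to a quarter period of $\cos(c\tau)$,
$$\|\varepsilon^4\partial_t^5\nabla p(t_n)\|\simeq\varepsilon^{-3}n^6\eta=n\longrightarrow\infty .$$
So this term cannot be bounded with its displayed weight. Theorem 1(a) bounds it with the additional factor $\varepsilon$ used in [WZ, §3.2.3].

The choice $n=1$, $\eta=\varepsilon^2$ gives $u_0=0$ and $E(0)=O(1)$, while $\nabla p$ oscillates with amplitude of order one on the time scale $\varepsilon$. So the strong convergence of the pressure in Theorem 2 does not follow from a bound on $E(0)$ alone.

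## References

[C] S. Chen, *Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary*, Front. Math. China 2 (2007), 87–102; Chinese original 1982.

[JWZ] Q. Ju, J. Wang, J. Zhang, *Uniform anisotropic regularity and low Mach number limit of non-isentropic ideal MHD equations with a perfectly conducting boundary*, arXiv:2412.09943.

[MST] A. Morando, P. Secchi, P. Trebeschi, *Regularity of solutions to characteristic initial-boundary value problems for symmetrizable systems*, J. Hyperbolic Differ. Equ. 6 (2009), 753–808.

[OS] M. Ohno, T. Shirota, *On the initial-boundary-value problem for the linearized equations of magnetohydrodynamics*, Arch. Rational Mech. Anal. 144 (1998), 259–299.

[R] J. Rauch, *Symmetric positive systems with boundary characteristic of constant multiplicity*, Trans. Amer. Math. Soc. 291 (1985), 167–187.

[RM] J. Rauch, F. Massey, *Differentiability of solutions to hyperbolic initial-boundary value problems*, Trans. Amer. Math. Soc. 189 (1974), 303–318.

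[S1] P. Secchi, *Well-posedness for a mixed problem for the equations of ideal magneto-hydrodynamics*, Arch. Math. 64 (1995), 237–245.

[S2] P. Secchi, *The initial-boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity*, Differential Integral Equations 9 (1996), 671–700.

[S3] P. Secchi, *The incompressible limit of the equations of compressible ideal magneto-hydrodynamics with perfectly conducting boundary*, Commun. Math. Anal. Appl. 3 (2024), 168–198; arXiv:2406.11425.

[Sch] S. Schochet, *The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit*, Comm. Math. Phys. 104 (1986), 49–75.

[T] R. Temam, *On the Euler equations of incompressible perfect fluids*, J. Funct. Anal. 20 (1975), 32–43.

[WZ] J. Wang, J. Zhang, *Incompressible limit of compressible ideal MHD flows inside a perfectly conducting wall*, arXiv:2308.01142.

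[YM] T. Yanagisawa, A. Matsumura, *The fixed boundary value problems for the equations of ideal magneto-hydrodynamics with a perfectly conducting wall condition*, Comm. Math. Phys. 136 (1991), 119–140.
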